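\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\rmR}{\mathrm{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Partially symmetric decompositions of ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
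We prove that the Waring rank of every complex ternary form of degree $a+b$ equals its rank as a partially symmetric tensor in $S^a\bbC^3\otimes S^b\bbC^3$. This settles the partially symmetric Comon problem of Gesmundo, Oneto and Ventura in three variables for all partitions with two parts. The proof combines a study of bigraded Hilbert functions with a deformation argument on an apolar plane curve. In particular, the Waring rank of a ternary form equals the simultaneous rank of its first partial derivatives.
\end{abstract}

\maketitle

\section{Introduction}

A homogeneous polynomial $f\in S^dV$ is a symmetric tensor, and it has several ranks, depending on how much symmetry is required of the summands. The \emph{Waring rank} $\rmR(f)$ is the least length of an expression $f=p_1^d+\cdots+p_r^d$ with $p_s\in V$. The \emph{tensor rank} allows arbitrary summands $v_1\otimes\cdots\otimes v_d$. Between them there is a \emph{partially symmetric rank} for each partition of $d$. For a partition $d=a+b$ with two parts, this is the least length $\rmR_{a,b}(f)$ of an \emph{$(a,b)$-decomposition}
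\begin{equation}\label{eqn: decomposition}
f=p_1^a\otimes q_1^b+\cdots+p_r^a\otimes q_r^b,\qquad p_s,q_s\in V\setminus\{0\}.
\end{equation}
Clearly $\rmR_{a,b}(f)\le\rmR(f)$.

Comon asked whether Waring rank and tensor rank always agree \cite{CGLM}. Gesmundo, Oneto and Ventura asked the same for each partially symmetric rank \cite[Question 1.2]{GOV}. Both questions have a negative answer when there are many variables. Building on a method of Shitov, Lovitz constructed a cubic in $27$ variables of tensor rank $55$ and Waring rank $56$; see \cite{Lov}, which also surveys the earlier counterexamples. Li observed that this cubic has $\rmR_{2,1}=55$ \cite{Li}. Equality is known for binary forms \cite{ZHQ}, for cubics in three or four variables \cite{Fri,Sei}, for general ternary sextics and octics \cite{BBCG}, and for elementary symmetric polynomials \cite{HJKKS}. It is also known for monomials and certain partitions \cite{GOV}, and for general cubics and the partition $(2,1)$ \cite{Li}. In three variables, the known results covering all forms of a given degree stop, to our knowledge, at $d=3$.

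Our main result treats all ternary forms, in every degree.

\begin{theorem}\label{thm: main}
Let $V=\bbC^3$, let $a,b\ge1$ and let $f\in S^{a+b}V$. Then $\rmR_{a,b}(f)=\rmR(f)$.
\end{theorem}

The proof is completed in Section~\ref{sec: main proof}, after binary forms and quadrics are dealt with in Section~\ref{sec: first cases}. We do not settle partitions with three or more parts. In particular, Comon's original question for ternary forms is left open.

The partition $(d-1,1)$ plays a special role in \cite{GOV}, where $\rmR_{d-1,1}$ is identified with the \emph{gradient rank}, that is, the simultaneous Waring rank of the first derivatives. In this case Theorem~\ref{thm: main} gives the following.

\begin{corollary}\label{cor: gradient}
Let $f$ be a ternary form of degree $d\ge2$. If the first partial derivatives of $f$ lie in the span of $r$ powers of linear forms, then $\rmR(f)\le r$. Moreover, every minimal Waring decomposition of $f$ imposes independent conditions on forms of degree $d-1$.
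\end{corollary}

Minimal $(a,b)$-decompositions need not be symmetric, see Section~\ref{sec: binary}, and no formula for $\rmR(f)$ is available. We compare the two ranks through a third invariant. For $f\ne0$, let $e(f)$ be the least degree of a \emph{reduced} plane curve apolar to $f$. Call the decomposition \eqref{eqn: decomposition} \emph{primitive} if no proper nonempty subset of its summands has a symmetric sum. Theorem~\ref{thm: main} is deduced from the following two matching bounds.

\begin{theorem}\label{thm: bounds}
Let $f\neq 0$ be a ternary form of degree $d\ge3$, and suppose $e=e(f)\ge2$. Then
\begin{enumerate}[(i)]
\item every primitive $(a,b)$-decomposition of $f$ has length at least $e(d+2-e)-1$;
\item $\rmR(f)\le e(d+2-e)-1$.
\end{enumerate}
\end{theorem}

Part (i) develops two known techniques. The first excludes plateaux in the first difference of a Hilbert function by means of Davis' theorem \cite{Dav,BGM}; it is used for unions of two Waring decompositions in \cite{AC,CGM}. The second multiplies by a nonzerodivisor in the multigraded apolar ideal, as in \cite[Sec. 2.4]{HJKKS}, which extends the argument of \cite{RS}. Part (ii) rests on the correspondence between secant spaces of a curve and line subbundles of an extension \cite{LN}. Earlier upper bounds for ternary forms were obtained by placing the points on unions of lines \cite{DeP}.

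\section{Preliminaries}

The base field is $\bbC$ and, unless stated otherwise, $\dim V=3$. Let $S=\Sym V^*$ be the coordinate ring of the plane $\bbP V$. We regard $S^dV$ both as a subspace of $V^{\otimes d}$ and as the dual of $S_d$, so that $p^d=p^{\otimes d}$ is the evaluation at $p$. The zero tensor counts as symmetric.

\subsection{Apolarity theory}
The \emph{apolar ideal} of $f\in S^dV$ is given by
\[
\Ann(f)_k=\{H\in S_k: f(HS_{d-k})=0\},
\]
and a curve is \emph{apolar} to $f$ if its equation lies in $\Ann(f)$. Thus $e(f)$ is the least degree of a nonzero square-free element of $\Ann(f)$. By linear duality, $f$ lies in the span of the $d$-th powers of the points of a finite set $\bbX$ if and only if it vanishes on $I(\bbX)_d$.

Let $h_f$ be the Hilbert function of $S/\Ann(f)$. Its value $h_f(k)$ is the rank of the pairing $S_k\times S_{d-k}\to\bbC$ defined by $f$, so $h_f(k)=h_f(d-k)$. We use the following consequence of Stanley's description of Gorenstein Hilbert functions in codimension at most three.

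\begin{theorem}[{\cite[Thm. 4.2]{Sta}}]\label{thm: stanley}
If $f$ is a ternary form of degree $d$, then $h_f(k)$ is non-decreasing for $k\le d/2$.
\end{theorem}

\begin{lemma}\label{lem: apolar ideal}
Let $0\ne f\in S^dV$ and let $e=e(f)$.
\begin{enumerate}[(i)]
\item If $2k>d$, then $\Ann(f)_k$ is nonzero and has no common factor. In particular, $e\le\lfloor d/2\rfloor+1$.
\item If $k<e$, there is a non-constant form $D$ such that $D^2$ divides every element of $\Ann(f)_k$.
\item For $0\le k\le d$ we have $h_f(k)+1\ge2\min\{k+1,\,e,\,d+1-k\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) we may assume $k\le d$. Suppose that a form $G$ of degree $c\ge1$ divides every element of $\Ann(f)_k$; if this space is zero, take $G$ linear. Then $G$ divides every element of $\Ann(f)_j$ for $j\le k$. Defining $g\in S^{d-c}V$ by $g(H)=f(GH)$, we obtain
\[
h_f(j)=\dim (S/(G))_j+h_g(j-c)\qquad\text{for }j\le k.
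\]
The first summand is strictly increasing for $j\ge0$. Moreover $h_g(d-k-c)=h_g(k)$ and $d-k-c\le k-c\le k$, so Theorem~\ref{thm: stanley} gives $h_g(k-c)\ge h_g(d-k-c)$. Hence $h_f(k)>h_f(d-k)$, which is false.

By Bertini's theorem, a nonzero linear system of plane curves whose fixed part is reduced or empty has a reduced member. This gives the bound on $e$, and also (ii).

By (ii), $h_f(k)\ge\dim S_k-\dim S_{k-2}=2k+1$ for $0\le k\le e-1$. Now (iii) follows from Theorem~\ref{thm: stanley} and the symmetry of $h_f$.
\end{proof}

\subsection{Hilbert functions and plateaux}
Let $p_1,\dots,p_r\in V$ be nonzero vectors, possibly proportional to each other. Let $A=\bbC^r$, with coordinatewise multiplication. The product of two subspaces of $A$ is the span of the products of their elements. For $J\subseteq\{1,\dots,r\}$ let $1_J\in A$ be the indicator vector of $J$, and for $\xi\in\bbP V$ let $1_\xi$ be that of $\{s:[p_s]=\xi\}$. For a form $H$, write $H(p)=(H(p_1),\dots,H(p_r))\in A$.

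Given a subspace $U\subseteq A$, set
\[
U_i=S_i(p)\cdot U\quad(i\ge0),\qquad m_i=\dim U_i-\dim U_{i-1}\quad(i\ge1).
\]
Since $S_1(p)$ contains a unit, $m_i\ge0$. When $U=\bbC\cdot1$, the numbers $m_i$ are the first differences of the Hilbert function of the points $[p_s]$, and the next lemma is a form of Davis' theorem \cite{Dav}. We need it for arbitrary $U$, so we give a proof.

\begin{lemma}\label{lem: plateau}
Let $i\ge1$ and suppose $m_i\le i$. Then $m_{i+1}\le m_i$. If equality holds, there is a nonzero form $H$ of degree $m_i$ such that $1_\xi U_{i-1}\subseteq U_{i-1}$ whenever $H(\xi)\ne0$.
\end{lemma}
\begin{proof}
Choose coordinates $X,Y,Z$ with $Z(p_s)\ne0$ for all $s$. Rescaling the $p_s$ multiplies each $U_j$ by a unit, so we may assume $Z(p)=1$. Then $U_0\subseteq U_1\subseteq\cdots$, and the quotients $\overline U_j=U_j/U_{j-1}$ form a graded $\bbC[X,Y]$-module generated by $\overline U_0=U$.

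The dual of $\overline U_i$ is a subspace of $U^*\otimes\bbC[X,Y]_i^*$. If $(Y-tX)\overline U_{i-1}\ne\overline U_i$, this subspace contains a nonzero element $\varphi_t\otimes\mathrm{ev}_{(1,t)}$. Such elements, for $i+1$ distinct values of $t$, are linearly independent. Since $m_i\le i$, after replacing $Y$ by a suitable $Y-tX$ we have $Y\overline U_{i-1}=\overline U_i$. Consequently $Y\overline U_i=\overline U_{i+1}$, and $m_{i+1}\le m_i$.

Suppose $m_{i+1}=m_i=m$, so that $Y:\overline U_i\to\overline U_{i+1}$ is bijective. Put $x=X(p)$ and $y=Y(p)$, and write $U_i=U_{i-1}\oplus W$. Let $N$ be the quotient of the $\bbC[Y]$-module $U_i\otimes\bbC[Y]$ by the relations $u\otimes Y=yu\otimes1$ for $u\in U_{i-1}$. Comparing leading terms in $Y$ shows that $N$ has rank $m$, that
\[
N=U_{i-1}\oplus W\oplus YW\oplus Y^2W\oplus\cdots
\]
as a vector space, and that its torsion submodule $N^{\mathrm{tor}}$ is contained in $U_{i-1}$.

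The map $\rho:N\to A$, $u\otimes Y^n\mapsto y^nu$, restricts to an isomorphism from $U_i+YU_i=U_i\oplus YW$ onto $U_{i+1}$. For $u\in U_i$, let $Xu$ be the element of $U_i+YU_i$ with image $xu$. If $u\in U_{i-1}$, then $Xu\in U_i$, and $Y(Xu)=X(yu)$ because both lie in $U_i+YU_i$ and have the same image. Hence $X$ extends to a $\bbC[Y]$-linear endomorphism of $N$, with $\rho\circ X=x\rho$.

Let $H(X,Y)$ be the characteristic polynomial of $X$ on the free module $N/N^{\mathrm{tor}}$. It is monic of degree $m$ in $X$. Since $XU_i\subseteq U_i+YU_i$, the operator $X/Y$ on $N\otimes\bbC(Y)$ preserves the lattice spanned by $U_i$ over the local ring at $Y=\infty$. So the coefficient of $X^{m-k}$ in $H$ has degree at most $k$ in $Y$, and $H$ homogenizes to a form of degree $m$.

By the Cayley--Hamilton theorem, $H(p)U_i\subseteq\rho(N^{\mathrm{tor}})\subseteq U_{i-1}$. The space $\rho(N^{\mathrm{tor}})$ is stable under $x$ and $y$, hence under $1_\xi$, which is a polynomial in $x,y$. Thus $H(\xi)1_\xi U_i\subseteq U_{i-1}$.
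\end{proof}

\section{First cases}\label{sec: first cases}

This section reduces Theorem~\ref{thm: main} to primitive decompositions, and treats the forms excluded from Theorem~\ref{thm: bounds}. The reduction works in any number of variables. A similar grouping of summands is used for cubics in \cite[Prop. 2.1]{Li}.

\begin{proposition}\label{prop: reduction}
Fix $V$, $a$ and $b$. Suppose that, for every $g\in S^{a+b}V$, every primitive $(a,b)$-decomposition of $g$ has length at least $\rmR(g)$. Then $\rmR_{a,b}(f)=\rmR(f)$ for every $f\in S^{a+b}V$.
\end{proposition}
\begin{proof}
Partition the summands of a minimal $(a,b)$-decomposition of $f$ into as many nonempty groups with symmetric sums $g_1,\dots,g_t$ as possible. If a proper nonempty subset of a group had a symmetric sum, so would its complement in the group. Hence each group is primitive, and $\rmR(f)\le\sum_i\rmR(g_i)\le\rmR_{a,b}(f)$.
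\end{proof}

\subsection{Binary forms}\label{sec: binary}
We have $e(f)=1$ if and only if $f\in S^dV'$ for a two-dimensional subspace $V'\subseteq V$. A projection $V\to V'$ then carries any decomposition of $f$ to one with vectors in $V'$. Tensor rank and Waring rank agree for binary forms \cite[Cor. 3.12]{ZHQ}, so $\rmR_{a,b}(f)=\rmR(f)$.

Already here there are minimal decompositions with no symmetric summand. If $\zeta$ is a primitive $d$-th root of unity and $x,y$ is a basis of $V'$, then
\[
\sum_{s=1}^d\zeta^{-s}\bigl(x+\zeta^s(y+bx)\bigr)^a\otimes\bigl(x+\zeta^s(y-ax)\bigr)^b
\]
is a nonzero multiple of the monomial $x^{d-1}y$, which has Waring rank $d$.

\subsection{Quadrics}\label{sec: quadrics}
If $d=2$, both $\rmR_{1,1}(f)$ and $\rmR(f)$ equal the rank of the symmetric matrix of $f$.

\section{Ternary forms of higher degree}\label{sec: main proof}

Until Section~\ref{sec: conclusion}, $f$ is a nonzero ternary form of degree $d\ge3$ with $e=e(f)\ge2$. The two parts of Theorem~\ref{thm: bounds} are independent. The first is Proposition~\ref{prop: lower bound}. The second follows from Lemma~\ref{lem: smoothing} and Proposition~\ref{prop: one zero}.

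\subsection{The length of a primitive decomposition}
Fix a primitive decomposition \eqref{eqn: decomposition} of $f$, with $a\ge b$. A form of degree at most $a$ vanishing at all the $p_s$ lies in $\Ann(f)$, and so does its square-free part. Therefore
\begin{equation}\label{eqn: no curve}
\text{no nonzero form of degree at most $\min\{a,e-1\}$ vanishes at all the $p_s$.}
\end{equation}
In particular the points $[p_s]$ are not collinear, and $r\ge 3$. By primitivity no summand is symmetric, so $p_s\wedge q_s\ne0$ for all $s$.

In $A=\bbC^r$ consider the subspaces
\[
U_{i,j}=S_i(p)\cdot S_j(q),\qquad
\Omega=\{(\theta(p_s\wedge q_s))_s:\theta\in\Lambda^2V^*\}\subseteq U_{1,1}.
\]
Then $h(i,j)=\dim U_{i,j}\le r$ is the bigraded Hilbert function of the points $([p_s],[q_s])$. The space $\Omega$ contains a unit of $A$. Also $\dim\Omega\ge2$, since otherwise the $p_s\wedge q_s$ would be proportional and the $[p_s]$ collinear.

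Let $\tr:A\to\bbC$ be the sum of the coordinates. A tensor in $S^aV\otimes S^bV$ is symmetric if and only if it is fixed by the transposition of the factors $a$ and $a+1$. So the summands indexed by $J$ have a symmetric sum if and only if $\tr(1_J\,\Omega\, U_{a-1,b-1})=0$. In particular,
\begin{equation}\label{eqn: relation}
\tr(\Omega\,U_{a-1,b-1})=0.
\end{equation}
If $1_J$ preserves $U_{i,j}$ for some $i<a$ and $j<b$, then it preserves $U_{a-1,b-1}$. Hence \eqref{eqn: relation} and primitivity give
\begin{equation}\label{eqn: no splitting}
1_JU_{i,j}\subseteq U_{i,j}\ \text{ for some $i<a$, $j<b$}\quad\Longrightarrow\quad J=\emptyset\ \text{ or }\ J=\{1,\dots,r\}.
\end{equation}

The next two lemmas bound the growth of $h$ in the diagonal and in the horizontal direction.

\begin{lemma}\label{lem: diagonal}
For $0\le i<a$ and $0\le j<b$,
\[
h(i+1,j+1)-h(i,j)\ge h_f(i+j+2)+1.
\]
\end{lemma}
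\begin{proof}
We have $\tr(H(p)K(q))=f(HK)$ for $H\in S_a$ and $K\in S_b$. Thus the pairing $(u,v)\mapsto\tr(uv)$ on $U_{i+1,j+1}\times U_{a-i-1,b-j-1}$ has rank $h_f(i+j+2)$. By \eqref{eqn: relation}, its left kernel contains $\Omega U_{i,j}$. It suffices to show $\dim\Omega U_{i,j}>h(i,j)$.

Choose linearly independent $\omega,\omega'\in\Omega$, with $\omega$ a unit. If $\Omega U_{i,j}=\omega U_{i,j}$, the non-constant vector $\omega'/\omega$ preserves $U_{i,j}$. The indicator vectors of its level sets are polynomials in $\omega'/\omega$, so they preserve $U_{i,j}$ too. This contradicts \eqref{eqn: no splitting}.
\end{proof}

\begin{lemma}\label{lem: horizontal}
Fix $0\le j<b$ and let $m_i=h(i,j)-h(i-1,j)$. For $1\le i\le a$,
\[
m_i\ge\min\{i+1,\,e,\,a+1-i\}.
\]
If $j=b-1$, then $m_i\ge\min\{i+1,\,e,\,a+2-i\}$.
\end{lemma}
\begin{proof}
Suppose $m_i\le\min\{i,e-1\}$, and apply Lemma~\ref{lem: plateau} with $U=U_{0,j}$. If $m_{i+1}=m_i$, then by \eqref{eqn: no curve} the form $H$ of that lemma is nonzero at some $\xi=[p_s]$. So $1_\xi$ preserves $U_{i-1,j}$, and by \eqref{eqn: no splitting} all the $[p_s]$ coincide, which is false. Hence $m_{i+1}<m_i$. Repeating the argument, we obtain
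\[
m_i>m_{i+1}>\cdots>m_a>m_{a+1}\ge0,
\]
and the first bound follows.

For the second bound, let $j=b-1$. We must exclude $(m_a,m_{a+1})=(1,0)$. Assume this holds, choose a linear form $Z$ such that $Z(p)$ is a unit, and put $U'=Z(p)^{-1}U_{a,b-1}$. Since $m_{a+1}=0$, the space $U'$ is stable under $Z(p)^{-1}S_1(p)$, hence under every $1_\xi$. Since $m_a=1$, it contains $U_{a-1,b-1}$ as a hyperplane.

Each $\theta\in\Lambda^2V^*$ defines a functional $u\mapsto\sum_s\theta(p_s\wedge q_s)u_s$ on $U'$, which vanishes on this hyperplane by \eqref{eqn: relation}. So the functional is zero for all $\theta$ in a two-dimensional subspace of $\Lambda^2V^*$. Such a subspace has the form $L\wedge V^*$, with $0\ne L\in V^*$.

Choose $v$ among the $p_s$ with $L(v)\ne0$, and let $\xi=[v]$. The summands with $[p_s]=\xi$ add up to $v^a\otimes w$, for some $w\in S^bV$. The vanishing of the above functionals on $1_\xi U_{a-1,b-1}\subseteq U'$ says that
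\[
L(v)\,w=v\otimes w'\quad\text{in }V\otimes S^{b-1}V,
\]
where $w'$ is the contraction of $w$ with $L$. As $w$ is symmetric, it is a multiple of $v^b$. So a proper nonempty subset of the summands has a symmetric sum, contradicting primitivity.
\end{proof}

\begin{proposition}\label{prop: lower bound}
We have $r\ge e(d+2-e)-1$.
\end{proposition}
\begin{proof}
Set $c_k=\min\{k+1,e,d+1-k\}$ for $0\le k\le d$. Since $e\le\lfloor d/2\rfloor+1$, we have $c_0+\cdots+c_d=e(d+2-e)$, and $c_d=1$. We show that
\[
h(a,b-1)\ge c_0+\cdots+c_{d-1}.
\]
Let $n=\lceil d/2\rceil$ and $u=n-b$, so that $u\ge0$ and $n\le a$. We move horizontally from $(0,0)$ to $(u,0)$, then diagonally to $(n-1,b-1)$, then horizontally to $(a,b-1)$. Figure~\ref{fig: count} shows the resulting count.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[->,thick] (0,0)--(11,0) node[right] {$k$};
\draw[->,thick] (0,0)--(0,4.8) node[above] {$c_k$};
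\foreach \x in {0,...,9} \node[below] at (\x+0.5,0) {$\x$};
\foreach \x/\h in {0/1,1/2,2/3}
 {\foreach \y in {1,...,\h} \filldraw[fill=cyan!50] (\x,\y-1) rectangle (\x+1,\y);}
\foreach \x/\h in {3/4,4/4,5/4,6/4}
 {\foreach \y in {1,...,\h} \filldraw[fill=red!50] (\x,\y-1) rectangle (\x+1,\y);}
\foreach \x/\h in {7/4,8/3,9/2}
 {\foreach \y in {1,...,\h} \filldraw[fill=gray!50] (\x,\y-1) rectangle (\x+1,\y);}
\end{tikzpicture}
\caption{The case $(a,b)=(7,3)$, $e=4$. The three legs of the path account for the blue, red and gray boxes, respectively.}\label{fig: count}
\end{figure}

For $1\le i\le u$ we have $a+1-i\ge\lfloor d/2\rfloor+1\ge e$. Since $h(0,0)=1=c_0$, Lemma~\ref{lem: horizontal} gives
\[
h(u,0)\ge c_0+\cdots+c_u.
\]

By Lemma~\ref{lem: diagonal} and Lemma~\ref{lem: apolar ideal}(iii), the diagonal leg increases $h$ by at least $\sum_{t=1}^{b-1}2c_{u+2t}$. The differences $\delta_k=c_k-c_{k-1}$ are non-increasing and satisfy $\delta_{d+1-k}=-\delta_k$. Hence $\delta_k+\delta_{k'}\ge0$ whenever $k+k'\le d+1$. The indices $u+2t$ and $u+2(b-t)$ add up to $2n\le d+1$, so $\sum_{t=1}^{b-1}\delta_{u+2t}\ge0$. Therefore
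\[
h(n-1,b-1)-h(u,0)\ge\sum_{t=1}^{b-1}(c_{u+2t-1}+c_{u+2t})=\sum_{k=u+1}^{n+b-2}c_k.
\]

Finally, let $n\le i\le a$ and $k=i+b-1$. Then $i+1\ge e$ and $a+2-i=d+1-k$, so the second bound of Lemma~\ref{lem: horizontal} gives $h(i,b-1)-h(i-1,b-1)\ge c_k$. These steps contribute $c_{n+b-1}+\cdots+c_{d-1}$, which completes the count.
\end{proof}

\subsection{Waring decompositions on an apolar curve}
Put $e'=d+2-e$. By Lemma~\ref{lem: apolar ideal}(i), we have $e'\ge e$, $e'\ge3$ and $2e'>d$. Let $G$ be a general element of $\Ann(f)_e$, and let $C$ be the curve it defines. This curve is reduced, but it may be singular or reducible. Its dualizing sheaf is $\omega_C=\calO_C(e-3)$, and $H^0(\calO_C(k))=(S/(G))_k$ for all $k$.

The form $f$ is a functional on $H^0(\calO_C(d))$. By Serre duality, it is a class in $H^1(\calO_C(-e'-1))$, and it defines an extension of vector bundles
\[
0\longrightarrow\calO_C(-e'-1)\longrightarrow\calE\overset{\pi}{\longrightarrow}\calO_C\longrightarrow0.
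\]
A section $s$ of a line bundle $\calL$ lifts to $\calE\otimes\calL$ if and only if $f(st)=0$ for all $t\in H^0(\calL^{-1}(d))$. We use three facts about $\calE$. The first and the third follow from this criterion, and the second holds because $\calO_C(k-e'-1)$ is negative on every component.
\begin{itemize}
\item[(E1)] The image of $H^0(\calE(k))$ under $\pi$ is $(\Ann(f)/(G))_k$.
\item[(E2)] If $k\le e'$, $\sigma\in H^0(\calE(k))$, and $\pi(\sigma)$ vanishes on a component of $C$, then $\sigma$ vanishes on that component.
\item[(E3)] If $\bbX$ is a finite set of smooth points of $C$ and the inclusion $\calO_C(-\bbX)\to\calO_C$ factors through $\pi$, then $\rmR(f)\le\#\bbX$.
\end{itemize}

The next lemma is the usual deformation argument for free curves, see \cite[Sec. II.3]{Kol}, applied to sections of a ruled surface.

\begin{lemma}\label{lem: smoothing}
Suppose that $\calE(e')$ has a section whose zero scheme is a single reduced point $p$, with $p$ a smooth point of $C$. Then $\rmR(f)\le ee'-1$.
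\end{lemma}
\begin{proof}
The section defines a line subbundle $\calM=\calO_C(-e')(p)$ of $\calE$, that is, a section of the bundle $\bbP\calE\to C$ of lines in $\calE$. Its normal bundle is
\[
\calN=\det\calE\otimes\calM^{-2}=\calO_C(e'-1)(-2p).
\]
We have $H^1(\calO_C(e'-1))=0$, and every scheme of length at most $3$ imposes independent conditions on forms of degree $e'-1\ge2$. Hence $H^1(\calN)=0$ and $H^1(\calI_z\calN)=0$ for every $z\in C$. In particular $\calN$ is globally generated.

Sections of $\bbP\calE\to C$ are Cartier divisors, and they form an open subset of the Hilbert scheme. Since $H^1(\calN)=0$, this scheme is smooth at $\calM$, with tangent space $H^0(\calN)$ \cite[Sec. I.2]{Kol}. Let $B$ be a smooth connected neighborhood of $\calM$ on which the normal bundles remain globally generated. For each $z\in C$, the evaluation map from $B$ to the fiber of $\bbP\calE$ over $z$ is a submersion.

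Let $\Sigma\subseteq\bbP\calE$ be the section defined by $\ker\pi$. A general member $\calM'$ of $B$ avoids $\Sigma$ over the finitely many singular points of $C$. The preimage of $\Sigma$ in $B\times C_{\mathrm{reg}}$ is a smooth divisor, so by generic smoothness $\calM'$ meets $\Sigma$ transversally. Thus $\pi:\calM'\to\calO_C$ vanishes along a reduced divisor $\bbX\subseteq C_{\mathrm{reg}}$, of degree $-\deg\calM'=-\deg\calM=ee'-1$. We conclude by (E3).
\end{proof}

To find such a section we use duality once more. For a finite subscheme $T\subseteq C$, a \emph{section with poles on $T$} is a rational section $\tau$ of $\calE(e-2)$ such that $\calI_T\tau$ is regular.

\begin{lemma}\label{lem: duality}
Each section $\tau$ with poles on $T$ defines a functional $\lambda_\tau$ on $\calE(e')|_T$, and these are exactly the functionals vanishing on the image of $H^0(\calE(e'))$. For $z\in T$, the component of $\lambda_\tau$ at $z$ is zero if and only if $\tau$ is regular at $z$. This component is zero on the subbundle $\calO_C(-1)\subseteq\calE(e')$ if and only if $\pi(\tau)$ is regular at $z$.
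\end{lemma}
\begin{proof}
The wedge product is a perfect pairing $\calE(e-2)\otimes\calE(e')\to\omega_C$. By Serre duality, the dual of $H^1(\calI_T\calE(e'))$ is $\Hom(\calI_T,\calE(e-2))$, the space of sections with poles on $T$. The image of $H^0(\calE(e'))$ in $\calE(e')|_T$ is the kernel of the connecting map to this $H^1$, and $\tau\mapsto\lambda_\tau$ is the transpose of that map. By local duality, $\lambda_\tau$ is the polar part of $\tau$, under the identification of $\mathcal{E}xt^1(\calO_T,\calE(e-2))$ with the dual of $\calE(e')|_T$. The last assertion holds because the wedge product pairs the subbundle $\calO_C(-1)$ with the quotient $\calO_C(e-2)$.
\end{proof}

\begin{lemma}\label{lem: generation}
The evaluation map $H^0(\calE(e'))\to\calE(e')|_z$ is nonzero for every $z\in C$, and surjective for all but finitely many $z$.
\end{lemma}
\begin{proof}
Let $\tau$ be a section with poles on the reduced point $z$, and let $L_1,L_2$ be general linear forms vanishing at $z$. By (E1), $L_i\pi(\tau)$ is the restriction of a form $H_i\in\Ann(f)_{e-1}$. Then $L_2H_1-L_1H_2$ is a scalar multiple of $G$. It is divisible by a non-constant square by Lemma~\ref{lem: apolar ideal}(ii), so it is zero. Hence $L_1$ divides $H_1$, and $\pi(\tau)$ is regular.

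By Lemma~\ref{lem: duality}, the image of the evaluation map contains the fiber of $\calO_C(-1)$. By (E1), the map is therefore surjective outside the base locus of $\Ann(f)_{e'}$. This locus is finite by Lemma~\ref{lem: apolar ideal}(i).
\end{proof}

\begin{proposition}\label{prop: one zero}
The bundle $\calE(e')$ has a section whose zero scheme is a single reduced point, at which $C$ is smooth.
\end{proposition}
\begin{proof}
For a smooth point $p\in C$, let $\Lambda_p$ be the space of sections of $\calE(e')$ vanishing at $p$. Say that $p$ is \emph{good} if, for every subscheme $T\subseteq C$ of length $2$ containing $p$, every section with poles on $T$ is regular at $p$.

Suppose that $p$ is good. By Lemma~\ref{lem: duality} with $T=2p$, a general element of $\Lambda_p$ has a simple zero at $p$. By the same lemma with $T=\{p,z\}$, the spaces $\Lambda_p$ and $H^0(\calE(e'))$ have the same image in the fiber at any $z\ne p$. By Lemma~\ref{lem: generation}, vanishing at $z$ imposes two conditions on $\Lambda_p$ for all but finitely many $z$, and at least one for every $z\neq p$. So a general element of $\Lambda_p$ has no other zero. Thus the proposition holds if a good point exists. We distinguish three cases.

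\underline{Case (a)}: $\Ann(f)_e$ has a common factor. Let $C_1$ be a component of $C$ on which all of $\Ann(f)_e$ vanishes. Let $\tau$ have poles on a scheme $T$ of length $2$, and let $Q$ be a quadratic form vanishing on $T$ but not on $C_1$. Then $Q\tau\in H^0(\calE(e))$. By (E1) and (E2), $Q\tau$ vanishes on $C_1$, and hence so does $\tau$. Every smooth point of $C$ on $C_1$ is therefore good.

In the other two cases $\Ann(f)_e$ has no common factor. By Bertini's theorem, either $C$ is irreducible, or the linear system is composed with a pencil and the components of $C$ are general members of that pencil. Since $e\ge2$, we deduce:
\begin{equation}\label{eqn: lines}
\text{if $C$ contains a line, then $\Ann(f)_e\subseteq\bbC[X,Y]$ in suitable coordinates $X,Y,Z$.}
\end{equation}

\underline{Case (b)}: $\Ann(f)_e$ has no common factor and $\Ann(f)_{e-1}=0$. Then $H^0(\calE(e-1))=0$ by (E1) and (E2). If $\tau$ has poles on a scheme $T$ of length $2$, and $L$ is a linear form vanishing on $T$, then $L\tau=0$. So $\tau$ vanishes on every component of $C$ other than the line $L=0$. If $C$ contains no line, every smooth point is good.

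Otherwise \eqref{eqn: lines} applies, and $G=L_1\cdots L_e$ with $L_i\in\bbC[X,Y]_1$. Suppose that no point is good. Then for each $i$ there is a section $\tau$, with poles on some $T$ of length $2$, which is nonzero on the line $L_i=0$ and zero on the other lines. Let $Q$ be a quadratic form vanishing on $T$ and not divisible by $L_i$. By (E1) and (E2), $\pi(Q\tau)$ is represented by a form $H\in\Ann(f)_e$ which is divisible by $G/L_i$ but not by $G$. As $H\in\bbC[X,Y]$, the forms $G$ and $H$ span $(G/L_i)\cdot\bbC[X,Y]_1$.

The forms $G/L_i$ span $\bbC[X,Y]_{e-1}$, so $\bbC[X,Y]_e\subseteq\Ann(f)$. Consequently, a form $K\in\bbC[X,Y]_{e-1}$ lies in $\Ann(f)$ as soon as $f(KZ^{d-e+1})=0$. This is one linear condition on a space of dimension $e\ge2$, contradicting $\Ann(f)_{e-1}=0$.

\underline{Case (c)}: $\Ann(f)_e$ has no common factor and $\Ann(f)_{e-1}\ne0$. Here we construct the section directly. Fix $0\ne K\in\Ann(f)_{e-1}$. Being general, $G$ is coprime to $K$. Since $KS_1\subseteq\Ann(f)_e$, statement \eqref{eqn: lines} shows that $C$ contains no line. Let $\kappa\in H^0(\calE(e-1))$ be the lift of $K$; it has finitely many zeros. For $z\in C$ put
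\[
W_z=\{\sigma\in H^0(\calE(e')):\sigma(z)\text{ is a scalar multiple of }\kappa(z)\},
\]
where the fibers are identified by any local trivialization of $\calO_C(1)$. By Lemma~\ref{lem: generation}, $W_z$ is a hyperplane for all but finitely many $z$, and it is a proper subspace when $\kappa(z)=0$.

Fix a component $C_1$ of $C$. We claim that the hyperplane $W_z$ is not constant as $z$ varies in an open subset of $C_1$. Suppose that it is. A general line $L=0$ meets $C$ in $e$ distinct smooth points, at none of which $K$ vanishes. Two of these points, say $p$ and $z$, lie on $C_1$, and $W_p=W_z$. So a functional
\[
\sigma\longmapsto\alpha\,(\kappa\wedge\sigma)(p)+\beta\,(\kappa\wedge\sigma)(z),\qquad\alpha\ne0,
\]
vanishes on all global sections. It is nonzero on the fiber of $\calO_C(-1)$ at $p$, because $K(p)\ne0$. By Lemma~\ref{lem: duality}, there is a section $\tau$ with poles on $\{p,z\}$ such that $\pi(\tau)$ has a pole at $p$. Then $L\pi(\tau)$ is the restriction of a form $H\in\Ann(f)_{e-1}$ which is nonzero at $p$ and vanishes at the $e-2$ points of $C\cap\{L=0\}$ other than $p$ and $z$. By Lemma~\ref{lem: apolar ideal}(ii), $H=D^2H'$, where $D$ divides $K$ and $\deg H'\le e-3$. The form $H'$ vanishes at those $e-2$ collinear points, hence on the whole line. This contradicts $H(p)\ne0$, and proves the claim.

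Let $\Gamma\subseteq C$ be a finite set consisting of the zeros of $\kappa$ and one general point on each component. Each $W_z$ with $z\in\Gamma$ is a proper subspace. By the claim, for a general $p\in C_1$ the hyperplane $W_p$ is contained in none of them. Now $W_p=\Lambda_p+S_{e'-e+1}\kappa$, and every $W_z$ contains $S_{e'-e+1}\kappa$. Hence there is a section $\sigma_1\in\Lambda_p$ outside $\bigcup_{z\in\Gamma}W_z$. This section is nonzero at the zeros of $\kappa$, and $\kappa\wedge\sigma_1$ has finitely many zeros.

Let $\sigma=\sigma_1+P\kappa$, where $P$ is a general form of degree $e'-e+1\ge1$ vanishing at $p$. Then $\sigma$ has a simple zero at $p$. Any other zero $z$ of $\sigma$ is one of the finitely many zeros of $\kappa\wedge\sigma_1$. If $\kappa(z)=0$, then $\sigma(z)=\sigma_1(z)\ne0$. If $\kappa(z)\ne0$, then $\sigma(z)\ne0$ because $P(z)$ is general. So $\sigma$ is the required section.
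\end{proof}

\subsection{Proofs of the main results}\label{sec: conclusion}

\begin{proof}[Proof of Theorem~\ref{thm: bounds}]
Exchanging the two blocks of factors if necessary, we may assume $a\ge b$, and then (i) is Proposition~\ref{prop: lower bound}. Part (ii) follows from Proposition~\ref{prop: one zero} and Lemma~\ref{lem: smoothing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Proposition~\ref{prop: reduction}, it is enough to show $r\ge\rmR(f)$ whenever $f$ has a primitive $(a,b)$-decomposition of length $r$. This is trivial if $f=0$. It follows from Sections~\ref{sec: binary} and~\ref{sec: quadrics} if $e(f)=1$ or $d=2$. In all other cases, with $e=e(f)$, Theorem~\ref{thm: bounds} gives
\[
r\ge e(d+2-e)-1\ge\rmR(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: gradient}]
Up to a scalar, the first derivatives of $f$ are its contractions in the last factor. If they lie in the span of $p_1^{d-1},\dots,p_r^{d-1}$, then $f=\sum_sp_s^{d-1}\otimes q_s$ for some $q_s\in V$. Theorem~\ref{thm: main} gives $\rmR(f)\le r$.

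Now let $f=p_1^d+\cdots+p_r^d$ with $r=\rmR(f)$, and suppose that the $p_s^{d-1}$ are linearly dependent, say $p_1^{d-1}=\sum_{s\ge2}\lambda_sp_s^{d-1}$. Then
\[
f=\sum_{s\ge2}p_s^{d-1}\otimes(p_s+\lambda_sp_1),
\]
so $\rmR_{d-1,1}(f)<\rmR(f)$, contrary to Theorem~\ref{thm: main}.
\end{proof}

\end{document}
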